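# Capping operators at integer level, twistor families, and quasimap counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-theoretic quasimap counts of an arbitrary Nakajima quiver variety along the divisors $\hbar=q^k$, $k\ge1$. We find the exact order of the pole of the capping operator and prove that its leading coefficient is a polynomial in the Kähler parameters. For $k=1$ this proves the polynomiality conjecture of Ayers and Dinkins whenever the specialization exists, and determines when it exists. If the symplectic torus has finitely many fixed points, vertex functions with arbitrary descendants terminate, and all stability conditions give the same Laurent polynomial up to an explicit factor. For generic $\hbar$, we deduce that the linear relations among capped vertex functions do not depend on stability. We also prove that, for dominant weights, the difference equation in $\hbar$ has Laurent polynomial coefficients. The main tool is a deformation of the moment map equation along the source curve.

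## 1 Introduction

### 1.1 Quiver varieties at integer level

Okounkov's quasimap counts [Ok] of a Nakajima quiver variety $X$ are power series in Kähler parameters $z$. Their coefficients depend on the weight $\hbar$ of the moment map, the weight $q$ rotating the source curve, and further equivariant parameters. Two of these series are basic: the vertex, which is $q$-hypergeometric, and the capping operator $\Psi$, which solves the quantum difference equation of [OS].

In a few cases such series are known to terminate at *integer level*, that is, at $\hbar=q^k$ or its cohomological analogue.

- For $\mathrm{Hilb}^n(\mathbb C^2)$ in cohomology, Okounkov and Pandharipande [OP] proved this for the fundamental solution, using the exponents of an explicit differential equation.
- Pandharipande and Pixton [PP] proved it for the cohomological descendant vertex of the same variety, by cancelling poles among box configurations. This is the key step in their rationality theorem for local curves.
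- For the cotangent bundle of the full flag variety, the vertex is a Macdonald function. Its truncation is Chalykh's Baker–Akhiezer function [Ch, NS].

Each of these proofs depends on formulas special to the example. On the basis of computer experiments, Ayers and Dinkins conjectured that $\Psi|_{q=\hbar}$ is a polynomial in $z$ for every quiver variety [AD, §1.4]. We settle this question for all quivers, all generic stability conditions, and all positive levels.

### 1.2 The capping operator

Let $\mathsf T=\mathsf A\times\mathbb C^\times_\hbar$ be the torus acting on $X$, where $\mathsf A$ preserves the symplectic form. For a vector bundle $N$ put $\mathsf e(N)=\sum_i(-1)^i\bigwedge^iN^\vee$, and extend $\mathsf e$ multiplicatively to virtual bundles.

For a component $F$ of $X^{\mathsf T}$, let $N_F^-$ be the part of $TX|_F$ that is fixed by $\mathsf A$ and has negative $\hbar$-weight. Let $r$ be the largest order of the pole of $1/\mathsf e(N_F^-)$ at $\hbar=1$, over all $F$. Taking ranks shows that $r=0$ exactly when every $N_F^-$ vanishes.

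**Theorem 1.1.** *For every quiver variety $X$ and every $k\ge1$, the coefficients of $(\hbar-q^k)^r\,\Psi$ are regular along $\hbar=q^k$, and*
$$\big((\hbar-q^k)^r\,\Psi\big)\big|_{\hbar=q^k}$$
*is a nonzero polynomial in $z$.*

Here "polynomial" means that finitely many effective degrees occur.

**Corollary 1.2.** *The specialization $\Psi|_{q=\hbar}$ exists if and only if every $N_F^-$ vanishes. Whenever it exists, it is a polynomial in $z$.*

The condition holds when $X^{\mathsf A}$ is finite, hence for all quivers of finite or affine type $A$. It fails for the minimal resolution of the $D_4$ singularity. There $\mathsf A$ acts trivially and $X^{\mathsf T}$ is disconnected, while only one component can have an open attracting set. So the conjecture of [AD] needs this qualification.

### 1.3 The descendant vertex

Let $V^\tau$ be the vertex with descendant $\tau$. We insert descendants at $0\in\mathbb P^1$, where the tangent weight is $q$. In [AD] they are inserted at $\infty$, which inverts $q$ in the vertex. The capping operator is not affected.

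Write $u^{[k]}$ for the result of substituting $\hbar\mapsto\hbar q^{-k}$ in $u$. For $\gamma\in K_{\mathsf T}(F)$ put
$$\gamma\{k\}=\frac{\gamma-\gamma^{[k]}}{1-q^{-1}}.$$
Let $\nu(F)$ be the vector of $\hbar$-weights of the tautological line bundles $\det\mathcal V_i|_F$, and let $T^{1/2}$ be the polarization of §2.1. Define $\mathsf E$ to be the operator that acts on the component $F$ by
$$\mathsf E_F=z^{k\nu(F)}\,\frac{\det\big(T^{1/2}|_F\{k\}\big)^{-1}}{\mathsf e\big(TX|_F\{k\}\big)}.\tag{1}$$

Write $X_\theta$ for the variety with stability condition $\theta$. If $X^{\mathsf A}$ is finite, the sets $X_\theta^{\mathsf A}$ are all canonically identified (§6.2). We write $p_\theta\in X_\theta$ for the fixed point with label $p$.

**Theorem 1.3.** *Suppose that $X^{\mathsf A}$ is finite and $k\ge1$. For every descendant $\tau$, the series $V^\tau|_{p_\theta}$ is regular along $\hbar=q^k$, and*
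$$\mathsf B_p^\tau=\big(\mathsf E_{p_\theta}\,V^\tau|_{p_\theta}\big)\big|_{\hbar=q^k}$$
*is a Laurent polynomial in $z$ that does not depend on $\theta$. Its Newton polytope is contained in*
$$k\cdot\mathrm{conv}\{\nu(p_\theta):\theta\text{ generic}\},$$
*with equality for $\tau=1$.*

Thus the extreme coefficients of the vertex of $X$ are classical quantities on the flops of $X$.

**Corollary 1.4.** *For $\mathrm{Hilb}^n(\mathbb C^2)$, the $K$-theoretic vertex at a partition $\lambda$, with any descendant, becomes at $\hbar=q^k$ a polynomial of degree at most $k\sum_{\square\in\lambda}h(\square)$, where $h$ is the hook length. The bound is attained for $\tau=1$.*

### 1.4 Ingredients in the proof

Quantum corrections vanish at $\hbar=1$ because $X$ deforms to the affine variety $\mu^{-1}(\zeta)/G$; see [BMO, MO]. Twisting by a cocharacter shifts the equivariant parameters [OP, BMO, MO, Ok]. We combine these two known devices. With $t$ the coordinate on $\mathbb P^1$, we count solutions of
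$$\mu(m,m^*)=c\,t^k\zeta .$$
For fixed $c\neq0$, this equation is equivariant exactly when $\hbar=q^k$. Its solutions are generically simple representations of the quiver, and this bounds their degree. The fixed loci that appear resemble the Hessenberg varieties of [GKM].

To pass from the vertex to $\Psi$, we use the correspondence between relative and descendant insertions of Aganagic and Okounkov [AO]. We recall its proof, because we need the estimates in it at higher level. A determinant computation then controls the poles caused by non-isolated fixed points.

### 1.5 Wall-crossing

The divisors $\hbar=q^k$ are Zariski dense, so they carry information about generic $\hbar$. Let $\hat V^\tau_\theta$ be the capped vertex of $X_\theta$, and let $\mathbb F$ be the field of rational functions in $q$ and the equivariant parameters.

**Theorem 1.5.** *Let $\theta,\theta'$ be generic, let $\tau_i$ be descendants, and let $c_i\in\mathbb F[z^{\pm1}]$. Then*
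$$\sum_ic_i\hat V_\theta^{\tau_i}=0\iff\sum_ic_i\hat V_{\theta'}^{\tau_i}=0 .$$
*If the capped vertices of both varieties are rational in $z$, there is a unique $\mathbb F(z)$-linear isomorphism $\Phi(z)$ such that $\Phi(z)\hat V^\tau_\theta=\hat V^\tau_{\theta'}$ for all $\tau$.*

This is a version of the wall-crossing proposed in [AD, §1.6], with $\Phi$ allowed to depend on $z$. Rationality of capped vertices is due to Smirnov [Sm] for the Jordan quiver and to Zhu for general quivers; see [AD, §1.1]. Wall-crossing is also studied through quantum loop groups in [WC], which may overlap with Theorem 1.5.

### 1.6 The difference equation in $\hbar$

Let $C$ be the Cartan matrix of the quiver, and let $\kappa$ be the character of the gauge group given by $\det T^{1/2}$. Write $\mathscr L_\chi$ for the line bundle attached to a character $\chi$.

**Theorem 1.6.** *Suppose that $\mathsf w-C\mathsf v$ has nonnegative entries. Let $k\ge2$ be even and $\chi=k\kappa/2$. Then, for every generic $\theta$, the shift operator*
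$$\mathsf S(z)=\Psi(z,\hbar q^{-k})^{-1}\;\mathsf E\,\mathscr L_\chi\;\Psi(zq^\chi,\hbar)$$
*is a Laurent polynomial in $z$, and all capped vertices are rational. If $C$ is positive semidefinite, $\mathsf S$ is also a Laurent polynomial for odd $k\geq 1$ and $\chi=(k\kappa+\mathsf w-C\mathsf v)/2$.*

For $\mathrm{Hilb}^n(\mathbb C^2)$ in cohomology, this polynomiality is in [OP, §3.1]. We do not know whether the dominance assumption can be removed. It is not used in the other theorems.

## 2 Nakajima quiver varieties

Throughout, $K$ denotes the Grothendieck group of coherent sheaves.

### 2.1 Quiver varieties

Fix a finite quiver with vertex set $I$. Loops and multiple edges are allowed. For vector spaces $V_i,W_i$ of dimensions $\mathsf v_i,\mathsf w_i$, put
$$M=\bigoplus_{i\to j}\mathrm{Hom}(V_i,V_j)\oplus\bigoplus_i\mathrm{Hom}(W_i,V_i),\qquad R=M\oplus M^*,\qquad G=\prod_iGL(V_i).$$
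Let $\mu:R\to\mathfrak g$ be the moment map. We identify $\mathbb Z^I$ with the characters of $G$, and $\mathbb C^I$ with the center of $\mathfrak g$.

A vector $\theta$ is *generic* if $\theta\cdot\alpha\ne0$ for every nonzero integer vector $0\le\alpha\le\mathsf v$. For generic $\theta\in\mathbb Z^I$, semistable points of $R$ are stable, their stabilizers are trivial, and $\mu$ is submersive at them. We put
$$X=X_\theta=\mu^{-1}(0)^{\rm st}/G,$$
with $\mathscr L_\theta$ ample, and assume that $X\ne\emptyset$. We use the polarization $T^{1/2}=M-\mathfrak g$. Fix also a generic $\zeta\in\mathbb C^I$.

**Lemma 2.1.** *Suppose that $\mu(m,m^*)=c\zeta$ with $c\ne0$, and let $S\subset V$ be a graded subspace preserved by all edge maps. If the maps $V_i\to W_i$ kill $S$, then $S=0$. If $S$ contains the images of the $W_i$, then $S=V$. In particular, $(m,m^*)$ is stable for every $\theta$.*

*Proof.* The trace of $\mu$ on $S$, respectively on $V/S$, is zero. Hence $\zeta$ is orthogonal to the dimension vector of that space. ∎

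### 2.2 Torus action and the twistor family

The torus $\mathsf A$ scales the edges of the quiver and the basis vectors of the $W_i$. The torus $\mathbb C^\times_\hbar$ scales $M^*$. The twistor family is
$$\mathcal X=\{(m,m^*,c):\mu(m,m^*)=c\zeta\}^{\rm st}/G .$$
It is smooth over the $c$-line, which has weight $\hbar$, and its central fiber is $X$. By Lemma 2.1, the open set $\mathcal X^\circ=\{c\ne0\}$ does not depend on $\theta$.

The variety $\mathcal X$ is projective over its affine quotient. The dilation of $R$ belongs to $\mathsf T$ and contracts that quotient to a point. Hence $\mathcal X^{\mathsf T}=X^{\mathsf T}$ is projective, and $\lim_{\hbar\to0}\hbar\cdot x$ exists for every $x\in\mathcal X^{\mathsf A}$.

Put $\mathbb T=\mathsf T\times\mathbb C_q^\times$, so that $\mathbb F=\mathbb Q(\mathbb T)$. By restriction we identify the localized $K$-theory of $X$ with
$$\mathcal K=K(X^{\mathsf T})\otimes\mathbb F .$$
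This space is finite dimensional and is spanned by tautological classes [MN].

### 2.3 Two lattices

Fix $k\ge1$ and put $\hbar_k=\hbar q^{-k}$. Let $\mathcal R\subset\mathbb F$ be the ring of functions regular at the generic point of $\{\hbar=q^k\}$. It is a discrete valuation ring with uniformizer $\varpi=1-\hbar_k^{-1}$, and it contains $\mathbb Q(\mathsf T)$. For a character $w$ of $\mathbb T$, the element $1-w$ is a unit of $\mathcal R$ unless $w$ is a power of $\hbar_k$.

Let $\mathbb T$ act on $\mathcal X$ through $(a,\hbar,q)\mapsto(a,\hbar_k)$. For this action write $K'(Y)=K_{\mathbb T}(Y)\otimes_{K_{\mathbb T}(pt)}\mathcal R$. Put
$$\Lambda=K(X^{\mathsf T})\otimes\mathcal R\subset\mathcal K,$$
and let $\mathsf e_-\in\Lambda$ have components $\mathsf e(N_F^-)^{[k]}$. We also regard $\mathsf e_-$ as a multiplication operator.

**Lemma 2.2.**

1. *Restriction to $X^{\mathsf T}$ maps both $K'(\mathcal X)$ and $K'(X)$ isomorphically onto the same subring $\Lambda'\subset\Lambda$. Moreover $\Lambda'=B\Lambda$ for an operator $B$ with $\det B=\det\mathsf e_-$.*
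2. *Restriction to $\mathcal X^\circ$ induces an isomorphism $\Lambda'/\varpi\Lambda'\cong K'(\mathcal X^\circ)$.*

*Proof.* Let $Y$ be $\mathcal X$ or $X$. By the localization theorem [Th], restriction gives $K'(Y)\cong K'(Y^{\mathsf A})$.

The Białynicki-Birula decomposition filters $Y^{\mathsf A}$ by closed subsets whose successive differences are affine bundles over the components $F$. For both choices of $Y$, the normal bundle of such a stratum restricts to $N_F^-$ on $F$.

Choose a basis of each $K(F)_{\mathbb Q}$, pull it back to the stratum, and extend it to the closure. By excision and homotopy invariance, these classes span $K'(Y^{\mathsf A})$. Their restrictions to $X^{\mathsf T}$ form a square block-triangular matrix $B_Y$ with diagonal $\mathsf e_-$. Since $\det\mathsf e_-\ne0$, restriction is injective with image $B_Y\Lambda$. We have $B_{\mathcal X}\Lambda\subset B_X\Lambda$, and the determinants agree, so the two lattices are equal. This proves (1).

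Let $i:X\to\mathcal X$ be the inclusion. By excision, $K'(\mathcal X^\circ)$ is the cokernel of $i_*$. By (1), $i^*$ is surjective, and $i_*i^*=\varpi$. This proves (2). ∎

## 3 Quasimap counts

Our references for this section are [CKM] and [Ok, §§4, 6–8].

### 3.1 Moduli of quasimaps

Let $\mathbb C_q^\times$ scale the coordinate $t$, so that $T_0\mathbb P^1$ has weight $q$. A *quasimap of level $k\ge0$* consists of:

- vector bundles $\mathscr V_i$ of ranks $\mathsf v_i$ on $\mathbb P^1$;
- a section $m$ of the bundle $\mathscr M$ associated with $M$, and a section $m^*$ of $\mathscr M^*(k\infty)$;
- a number $c$ such that $\mu(m,m^*)=c\,t^k\zeta$.

For $k=0$ we require $c=0$. The degree is $d=(\deg\mathscr V_i)_{i\in I}$. The quasimap is *nonsingular at $\infty$* if $(m,t^{-k}m^*)$ is stable there.

Let $\mathcal Q_k^d$ be the moduli space of such quasimaps that are nonsingular at $\infty$. It is a closed subspace of the product of $\mathbb A^1$ with a space of twisted quasimaps to $R/\!\!/_\theta G$, so it is separated and of finite type. Its fiber $\mathrm{QM}_k^d$ over $c=0$ is Okounkov's space of twisted quasimaps to $X$.

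We give these spaces their derived structures as spaces of sections, and let $\mathfrak X=[\mu^{-1}(0)/G]$ be the derived zero fiber. There are equivariant maps
$$\mathfrak X\xleftarrow{\ \mathrm{ev}_0\ }\mathcal Q_k^d\xrightarrow{\ \mathrm{ev}_\infty\ }\mathcal X,$$
where $\mathbb T$ acts on $\mathfrak X$ through $\mathsf T$, and on $\mathcal X$ as in §2.3. Deformations with $c$ fixed are governed by the complex
$$\mathscr T=\big[\,\mathfrak g_{\mathscr V}\to\mathscr M\oplus\hbar\mathscr M^*(k\infty)\to\hbar\,\mathfrak g_{\mathscr V}(k\infty)\,\big],$$
placed in degrees $-1,0,1$.

**Lemma 3.1.** *The map $\mathrm{ev}_0:\mathrm{QM}_k^d\to\mathfrak X$ is quasi-smooth. For $k\ge1$, so is $(\mathrm{ev}_0,c):\mathcal Q_k^d\to\mathfrak X\times\mathbb A^1$.*

*Proof.* The relative tangent complex is $R\Gamma(\mathscr T(-0))$. A quasimap is generically stable, so $\mathcal H^{-1}(\mathscr T)=0$ and $\mathcal H^1(\mathscr T)$ is torsion. The hypercohomology therefore lies in degrees $0$ and $1$. ∎

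Hence $\mathrm{ev}_0^*\mathcal F$ is defined for every coherent class $\mathcal F\in K_{\mathsf T}(\mathfrak X)$. We call such classes *insertions*. A descendant $\tau\in K_{\mathsf T\times G}(pt)$ gives the insertion $\tau\otimes\mathcal O_{\mathfrak X}$, whose pullback is $\mathrm{ev}_0^*\tau\otimes\mathcal O_{\rm vir}$.

**Remark 3.2.** By equivariant resolution of singularities and induction on the support, insertions are generated by classes $\pi_*E$. Here $\pi:Y\to\mu^{-1}(0)$ is a projective $G\times\mathsf T$-equivariant map from a smooth variety, and $E$ is an equivariant vector bundle. By base change, a count with insertion $\pi_*E$ is a count with insertion $E$ on
$$\mathrm{QM}_k^d\times_{\mathfrak X}[Y/G].$$
This space is quasi-smooth by Lemma 3.1, so the usual virtual localization formula [Qu] applies to it.

### 3.2 Vertex

Let $\mathscr T^{1/2}=\mathscr M-\mathfrak g_{\mathscr V}$ and $\mathscr D=\det R\Gamma(\mathscr T^{1/2}(-\infty))^{-1}$. Define by localization
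$$V_k^{\mathcal F}=\sum_dz^d\,\mathrm{ev}_{\infty*}\big(\mathrm{QM}_k^d,\ \mathrm{ev}_0^*\mathcal F\otimes\mathscr D\big).$$
Its coefficients lie in $\mathcal K$. The *vertex* is $V^{\mathcal F}=V_0^{\mathcal F}$, and its constant term is $\mathcal F|_X$.

At level zero, a nonconstant quasimap satisfies $\theta'\cdot d>0$ for all $\theta'$ near $\theta$. So only finitely many effective $d$ satisfy any given upper bound on $\theta\cdot d$. We write $[[z]]$ for series in effective degrees, and $((z))$ for the result of inverting all monomials.

By Serre duality, Okounkov's symmetrized virtual structure sheaf differs from $\mathcal O_{\rm vir}\otimes\mathscr D$ in two ways: by a power of $\hbar^{1/2}$ that is affine-linear in $d$, and by line bundles pulled back from the marked points. Such changes, like a change of polarization, rescale $z$ by monomials and multiply inputs and outputs by line bundles. They do not affect polynomiality or orders of poles.

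### 3.3 Capping operator and capped vertex

Let $\Psi$ be the level zero count that is relative at $0$ and nonsingular at $\infty$. Let $\Psi_\infty$ be the count with these conditions exchanged. We regard both as operators on $\mathcal K$, with input at $0$ and output at $\infty$. The operator in [AD] is the transpose of $\Psi$.

We use three standard facts from [Ok, §§7.1, 7.4, 8.1, 8.2].

**(C1)** Both operators have constant term $1$. Their other coefficients depend on $q$ only through the node factors $1/(1-q^{-1}\psi)$ and $1/(1-q\psi)$, respectively. Hence all coefficients are bounded as $q\to0,\infty$, and
$$\lim_{q\to0}\Psi=1,\qquad\lim_{q\to\infty}\Psi_\infty=1.$$

**(C2)** The glue operator $\mathsf G=\Psi_\infty\Psi$ does not depend on $q$.

**(C3)** The level $k$ count with $c=0$, insertion $\mathcal F$ at $0$, and a relative condition at $\infty$ equals $\Psi_\infty^{[k]}V_k^{\mathcal F}$. For $k=0$ this is the *capped vertex* $\hat V^{\mathcal F}=\Psi_\infty V^{\mathcal F}$.

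Fact (C3) is a localization formula, and Remark 3.2 extends it from descendants to all insertions.

**Lemma 3.3.** *There is a nonzero $D_k\in K_{\mathbb T}(pt)$ such that every coefficient of $D_k\Psi_\infty^{[k]}V_k^{\mathcal F}$ is a Laurent polynomial in $q$ when $a$ and $\hbar_k$ are held fixed. For $k=0$ it does not involve $q$.*

*Proof.* Homogeneous generators of $\mathbb C[R]^G$ embed $R/\!\!/G$ in a $\mathsf T$-module $\bigoplus_jU_j$, graded by $\hbar$-weight. In each degree, the relative moduli space is proper over the vector space
$$\mathcal B=\bigoplus_jU_j\otimes H^0(\mathcal O(jk\infty));$$
see [CKM, Ok]. No weight of $\mathcal B$ is trivial, since the dilation acts with positive weights. Push forward first to $X\times\mathcal B$, and take $D_k=\mathsf e(\mathcal B)$. ∎

## 4 Large degree vanishing

### 4.1 Changing the level

**Proposition 4.1.** *We have $V_k^{\mathcal F}=\mathsf E\,V^{\mathcal F}$. For $k\ge1$, each $\mathsf E_F$ is the product of $z^{k\nu(F)}$, the class $\mathsf e(N_F^-)^{[k]}$, and a unit of $K(F)\otimes\mathcal R$.*

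*Proof.* Use Remark 3.2 and localize with respect to $\mathbb T$. Over $\mathbb P^1\setminus0$, a fixed quasimap has the form $(m,t^km^*)$, where $x=(m,m^*)$ is a point of some component $F$.

Let $\phi:\mathbb C^\times_\hbar\to G$ describe the action on the fibers $\mathcal V_i|_x$. The gauge transformation $\phi(t^k)$ makes the quasimap constant over $\mathbb C^\times$. Regluing at $\infty$ thus identifies the fixed loci of levels $k$ and $0$, and changes nothing over $\mathbb A^1$.

Near $\infty$, a bundle induced by $\gamma=\sum_j\gamma_j$, where $\gamma_j$ has $\hbar$-weight $j$, is replaced at level $k$ by $\sum_j\gamma_j\otimes\mathcal O(jk\infty)$. So the degree increases by $k\nu(F)$. The class $R\Gamma(\,\cdot\,(-\infty))$ increases by
$$\sum_j\gamma_j\,\frac{1-q^{-jk}}{1-q^{-1}}=\gamma\{k\}.$$

The local cohomology of $\mathscr T$ at $\infty$ has weights $a\hbar^jq^{-i}$ with $i>jk$, where $a$ is a character of $\mathsf A$. None of these is trivial. So the fixed part of the obstruction theory can be computed over $\mathbb A^1$, and it is the same at both levels. The localization formulas therefore differ only by the changes in the degree, in $\mathscr D$, and in $R\Gamma(\mathscr T(-\infty))$. These give (1).

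For the second assertion, consider a weight $a\hbar^j$ of $TX|_F$. If $j>0$, it contributes the weights $a\hbar^jq^{-i}$, $0\le i<jk$, to the denominator of (1). If $j<0$, it contributes the weights $a\hbar^jq^i$, $1\le i\le|j|k$, to the numerator. A power of $\hbar_k$ occurs only when $a=1$, $j<0$ and $i=|j|k$. These terms give $\mathsf e(N_F^-)^{[k]}$. ∎

### 4.2 Fixed quasimaps and filtrations

Let $H\subset\mathbb T$ be the one-parameter subgroup $\{a=1,\ \hbar=q^k\}$. It acts trivially on $\mathcal X$.

**Lemma 4.2.** *The map $\mathrm{ev}_\infty:(\mathcal Q_k^d)^H\to\mathcal X$ is proper. For $k\ge1$, its image lies in $X$ unless $|d_i|\le k\,\mathsf v_i|\mathsf v|$ for all $i$.*

*Proof.* An $H$-fixed quasimap is nonsingular on $\mathbb P^1\setminus0$. There it defines an invariant, hence constant, map to $\mathcal X$. So the bundles are equivariantly trivialized away from $0$, and the sections are $(m,t^km^*)$ with $(m,m^*,c)$ constant.

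An equivariant extension of the bundles over $0$ is the same as a decreasing filtration
$$F^n=\{v: t^{-n}v\text{ is regular at }0\}$$
of the spaces $V_i$. Extend it to $V\oplus W$ by placing $W$ in degree $0$. The sections are regular at $0$ exactly when
$$m(F^n)\subset F^n,\qquad m^*(F^n)\subset F^{n-k}.\tag{2}$$

Let $\lambda=(\lambda_{i,b})$ list the jumps of the filtration on the $V_i$. Then $\mathscr V_i\cong\bigoplus_b\mathcal O(\lambda_{i,b}\cdot0)$ and $d_i=\sum_b\lambda_{i,b}$. For each $\lambda$, the conditions (2) define a closed subset of a flag bundle over $\mathcal X$. Only finitely many $\lambda$ occur in a given degree, since $\mathcal Q_k^d$ has finite type. This proves properness.

Now suppose that $c\ne0$. Let $n<n'$ be consecutive elements of $\{0\}\cup\{\lambda_{i,b}\}$. If $n'-n>k$, then $F^{n'}=F^{n'-k}$, so $F^{n'}$ is preserved by $m$ and $m^*$. It is a proper nonzero subspace that either lies in $V$ or contains $W$. This contradicts Lemma 2.1. Hence all gaps are at most $k$, and $|\lambda_{i,b}|\le k|\mathsf v|$. ∎

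### 4.3 Reduction to the generic fiber

**Proposition 4.3.** *Let $k\ge1$. The coefficients of $\mathsf E\,V^{\mathcal F}$ lie in $\Lambda'$. Its reduction modulo $\varpi\Lambda'$ is a Laurent polynomial*
$$\mathsf B^{\mathcal F}\in K'(\mathcal X^\circ)[z^{\pm1}]$$
*that does not depend on $\theta$.*

*Proof.* After tensoring with $\mathcal R$, the class $\mathrm{ev}_0^*\mathcal F\otimes\mathscr D$ on $\mathcal Q_k^d$ is the pushforward of a unique class on the $H$-fixed locus [Th]. By Lemma 4.2, we may push that class forward to an element $v_d\in K'(\mathcal X)=\Lambda'$.

Derived restriction to $c=0$ commutes with proper pushforward. So $v_d|_X$ is the coefficient of $z^d$ in $V_k^{\mathcal F}=\mathsf E\,V^{\mathcal F}$.

By Lemma 2.2, the reduction of $v_d$ modulo $\varpi$ is $v_d|_{\mathcal X^\circ}$. This class is computed on the locus $c\ne0$. There stability at $\infty$ is automatic, so $\theta$ plays no role. By Lemma 4.2, the class vanishes for all but finitely many $d$. ∎

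## 5 Rigidity

### 5.1 Bounds on weights

Fix $k\ge0$, and regard elements of $\mathcal K$ as functions of $q$ with $a$ and $\hbar_k$ fixed. Let $\deg$ be the order of growth at $q=\infty$, and let $\operatorname{ord}$ be the order of vanishing at $q=0$. A nonzero Laurent polynomial satisfies $\operatorname{ord}\le\deg$.

For a cocharacter $\lambda$ of degree $d$ and a representation $U$ of $G$, put
$$U_\pm=\sum_{w}\max(\pm\langle w,\lambda\rangle,0),$$
where $w$ runs over the weights of $U$. Put $\eta_\pm=M_\pm-\mathfrak g_\pm$ and $\eta=\eta_++\eta_-$. Then $\mathfrak g_+=\mathfrak g_-$ and $\eta_+-\eta_-=\kappa\cdot d$.

We say that an insertion *has weights in $\Sigma$* if it is the class of a complex with the following property: after pushforward to $R$, its derived fiber at the origin has all its $G$-weights in $\Sigma$. Every insertion has weights in some finite set.

**Lemma 5.1.** *Suppose that $\mathcal F$ has weights in a finite set $\Sigma$. The coefficient of $z^d$ in $V_k^{\mathcal F}$ is a finite sum of terms $u_\lambda$, indexed by cocharacters of degree $d$, such that*
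$$\deg u_\lambda\le\max\langle\Sigma,\lambda\rangle-M_+-k\eta_++C_0,$$
$$\operatorname{ord}u_\lambda\ge\min\langle\Sigma,\lambda\rangle+M_-+k\eta_--C_0.$$
*The constant $C_0$ depends only on $\mathcal F$ and $k$, and is zero for $k=0$.*

*Proof.* Let $u_\lambda$ be the contribution of the $H$-fixed locus $Z$ of filtrations of type $\lambda$. In the fiber over $0$, the group $H$ acts on $R$ and on $\hbar\mathfrak g$ through $\lambda$ and $\hbar=q^k$. The map $\mathrm{ev}_0$ induces a quasi-smooth map $f$ from $Z$ to the derived zero locus of $R^{\rm fix}\to(\hbar\mathfrak g)^{\rm fix}$, modulo the centralizer of $\lambda$.

Push $\mathcal F$ forward to $R$, and let $\mathcal F_\lambda$ be its derived restriction to $R^{\rm fix}$. This class is supported on the zero locus. We claim that
$$u_\lambda=\mathrm{ev}_{\infty*}\left(\frac{f^*\mathcal F_\lambda\otimes\mathscr D}{\mathsf e\big((\hbar\mathfrak g)^{\rm mov}\big)\;\mathsf e\big(R\Gamma(\mathscr T(-\infty))^{\rm mov}\big)}\right).\tag{3}$$
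It suffices to check this for $\mathcal F=\pi_*E$ as in Remark 3.2. The virtual normal bundle is then the moving part of $R\Gamma(\mathscr T)+TY-R+\hbar\mathfrak g$, and $\mathscr T|_\infty$ is fixed. Localization on $Y$ gives
$$\mathcal F_\lambda=\mathsf e(R^{\rm mov})\,\pi_*\big(E|_{Y^{\rm fix}}/\mathsf e(TY^{\rm mov})\big).$$
Base change now yields (3).

We estimate the factors of (3). The minimal free resolution on $R$ shows that the $q$-exponents of $\mathcal F_\lambda$ lie in $\langle\Sigma,\lambda\rangle$, up to a bounded error. The factor $1/\mathsf e((\hbar\mathfrak g)^{\rm mov})$ has degree $-\mathfrak g_+$ and order $\mathfrak g_+$, again up to a bounded error.

For the remaining factors use the splitting principle. Let $[n]=(q-q^{n+1})/(1-q)$, the character of $R\Gamma(\mathcal O(n\cdot0-\infty))$. A Chern root $w$ of $M$ with $\langle w,\lambda\rangle=n$ contributes
$$\frac{\det(w[n])^{-1}}{\mathsf e\big(w[n]+\hbar_kw^{-1}[k-n]\big)},$$
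with the factors independent of $q$ omitted. Put $b=k(k+1)/2$. The pair $(\deg,\operatorname{ord})$ of this expression is
$$\big(b-(k+1)n,\ 0\big)\ \text{ for }n>k,\qquad\big(0,\ b-(k+1)n\big)\ \text{ for }n<0,$$
and it is bounded for $0\le n\le k$. Its extreme coefficients are invertible. A Chern root of $\mathfrak g$ contributes the inverse expression.

Together these factors have degree $-(k+1)\eta_+$ and order $(k+1)\eta_-$, up to bounded errors. Adding the three estimates proves the lemma. All the errors vanish for $k=0$. ∎

### 5.2 Relative insertions

Let $\nabla=\sum_w[0,w]$ be the zonotope of the weights of $M$. We use the magic window theorem of Halpern-Leistner and Sam for symplectic reductions.

**Theorem 5.2** ([HLS, §5]; see also [HL, Theorem 4.3.6]). *Let $\delta\in\mathbb R^I$ be such that the boundary of $\nabla+\delta$ contains no lattice point. Then restriction to $X$ is an equivalence from the category of coherent complexes on $\mathfrak X$ with weights in $\nabla+\delta$ to $D^b(X)$.*

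Restriction commutes with the action of $\mathsf T$, so the equivalence also holds equivariantly.

The weights of $M$ span the weight space, because $X\ne\emptyset$. Each nonzero weight of $M$ or $\mathfrak g$ is a coordinate vector or a difference of two. So every hyperplane spanned by such weights has a normal vector with entries $0$ and $1$, and $\theta$ pairs nontrivially with this vector. This verifies the genericity hypothesis of [HLS].

It also gives $\epsilon_0>0$ such that Theorem 5.2 applies to $\delta=\pm\epsilon\theta$ for all $0<\epsilon\le\epsilon_0$, with sets of lattice points $\Sigma^\pm$ independent of $\epsilon$. Therefore
$$\begin{aligned}-M_-+\epsilon_0\,\theta\cdot d&\le\langle\Sigma^+,\lambda\rangle\le M_+,\\-M_-&\le\langle\Sigma^-,\lambda\rangle\le M_+-\epsilon_0\,\theta\cdot d.\end{aligned}\tag{4}$$
For $\alpha\in K_{\mathsf T}(X)$, let $\mathcal F_\alpha^\pm$ be its extension with weights in $\Sigma^\pm$.

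The next proposition and its proof are essentially those of [AO].

**Proposition 5.3.** *We have $V^{\mathcal F_\alpha^+}=\Psi\alpha$ and $\hat V^{\mathcal F_\alpha^-}=\alpha$. For fixed $a$ and $\hbar$, the coefficient of $z^d$ in $\Psi^{\pm1}$ has $\deg\le0$ and $\operatorname{ord}\ge\epsilon_0\,\theta\cdot d$.*

*Proof.* Apply Lemma 5.1 with $k=0$, together with (4). Both vertices are bounded as $q\to0,\infty$. Moreover, $V^{\mathcal F_\alpha^+}\to\alpha$ as $q\to0$, and $V^{\mathcal F_\alpha^-}\to\alpha$ as $q\to\infty$.

By (C1) and Lemma 3.3, the coefficients of both capped vertices are bounded Laurent polynomials in $q$, hence constant. Taking the respective limits gives $\hat V^{\mathcal F_\alpha^+}=\mathsf G\alpha$ and $\hat V^{\mathcal F_\alpha^-}=\alpha$. By (C2), the first identity says that $V^{\mathcal F_\alpha^+}=\Psi\alpha$.

The bounds for $\Psi$ now follow from Lemma 5.1 and (4). They are preserved under products and under inversion of a series with constant term $1$. ∎

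### 5.3 Dominant weights

**Lemma 5.4.** *Suppose that $\omega=\mathsf w-C\mathsf v$ has nonnegative entries. Then $\eta\ge\|\lambda\|_\infty$. If $C$ is positive semidefinite, then also $\eta\ge|\omega\cdot d|$.*

*Proof.* For each $j\ge1$, consider the entries of $\lambda$ that are at least $j$, and those that are at most $-j$. Let $\alpha$ run over the dimension vectors of all these sets. At least $\|\lambda\|_\infty$ of them are nonzero. We have $\eta=\sum_\alpha\eta(\alpha)$, where
$$\eta(\alpha)=\alpha\cdot\mathsf w-\alpha\cdot C(\mathsf v-\alpha)=\alpha\cdot\omega+\alpha\cdot C\alpha .$$
Since $d$ is a signed sum of the $\alpha$, the second assertion follows.

For the first, write $\alpha_i=s_i\mathsf v_i$ with $0\le s_i\le1$. Then
$$\eta(\alpha)=\sum_i\mathsf v_i\big(s_i(1-s_i)\omega_i+s_i^2\mathsf w_i\big)+\sum_{i\to j}\mathsf v_i\mathsf v_j(s_i-s_j)^2\ge0 .$$
If this vanishes, then $s$ is constant on each connected component of the support of $\mathsf v$, and is zero at its framed vertices. Every such component has a framed vertex, because $X\ne\emptyset$. Thus $\eta(\alpha)\ge1$ for $\alpha\ne0$. ∎

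## 6 Derivation of the main theorems

### 6.1 The capping operator

*Proof of Theorem 1.1.* Put
$$P=B^{-1}\mathsf E\,\Psi .$$
Since $\mathbb Q(\mathsf T)\subset\mathcal R$, the classes $\alpha\in K_{\mathsf T}(X)$ span $\Lambda$ over $\mathcal R$. By Propositions 5.3 and 4.3, the matrix of $P$ in a basis of $\Lambda$ has entries in $\mathcal R((z))$, and its reduction $\bar P$ modulo $\varpi$ is a Laurent polynomial.

By Lemma 2.2 and Proposition 4.1, $\det(B^{-1}\mathsf E)$ is a monomial in $z$ times a unit of $\mathcal R$. Therefore $\det\Psi$ has coefficients in $\mathcal R$. Its constant term is $1$, so it is a unit of $\mathcal R[[z]]$. We conclude that
$$P\text{ is invertible over }\mathcal R((z)).\tag{5}$$

By the definition of $r$, the element $\varpi^r\mathsf e_-^{-1}$ lies in $\Lambda$ but not in $\varpi\Lambda$. Hence $U=\varpi^r\mathsf E^{-1}B$ has entries in $\mathcal R[z^{\pm1}]$. Its reduction $\bar U$ is nonzero, because $B\Lambda=\Lambda'$ contains $1$.

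Finally, $\varpi^r\Psi=UP$. This operator is regular, and its reduction $\bar U\bar P$ has finitely many terms. It is nonzero by (5). ∎

Corollary 1.2 is the case $k=1$.

### 6.2 The descendant vertex

*Proof of Theorem 1.3.* The map $\mathcal X^{\mathsf A}\to\mathbb A^1$ is smooth, and every point of $\mathcal X^{\mathsf A}$ flows into the finite set $X^{\mathsf A}$. So $\mathcal X^{\mathsf A}$ is a disjoint union of attracting lines, each isomorphic to $\mathbb A^1$.

This identifies $X^{\mathsf A}$ with the set of $\mathsf A$-fixed points $p$ of the fiber $c=1$, which does not depend on $\theta$. By smoothness, $X^{\mathsf A}_{\theta}$ is then finite for every generic $\theta$, and the same identification applies to it.

Restrict Proposition 4.3 to the line joining $p$ to $p_\theta$. We find that $\mathsf E_{p_\theta}V^\tau|_{p_\theta}$ is regular and specializes to $\mathsf B^\tau|_p$. Since $N^-_{p_\theta}=0$, the factor $\mathsf E_{p_\theta}$ is $z^{k\nu(p_\theta)}$ times a unit. This proves the first assertion.

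It follows that every exponent $d$ of $\mathsf B_p^\tau$ satisfies
$$\theta\cdot d\ge k\,\theta\cdot\nu(p_\theta)\qquad\text{for all generic }\theta .$$
A point outside the stated polytope is strictly separated from it by some generic $\theta$, so it cannot be an exponent. For $\tau=1$ every vertex has constant term $1$, so each $k\nu(p_\theta)$ is an exponent. ∎

*Proof of Corollary 1.4.* Write $t_1=a$ and $t_2=\hbar/a$, and give boxes coordinates $i,j\ge0$. For $\theta>0$, the tautological bundle at $\lambda$ has character $\sum_{(i,j)\in\lambda}t_1^{-i}t_2^{-j}$. The corresponding fixed point for $\theta<0$ has the same $\mathsf A$-character, so its character is $\hbar\sum_{(i,j)\in\lambda}t_1^jt_2^i$. The two values of $\nu$ differ by
$$\sum_{(i,j)\in\lambda}(1+i+j)=\sum_{\square\in\lambda}h(\square).\qquad∎$$

**Example 6.1.** For $T^*\mathbb P^1$ and $\theta>0$, consider the fixed point with tangent weights $u$ and $\hbar/u$. There
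$$V^1=\sum_{d\ge0}z^d\,\frac{(\hbar^{-1};q)_d\,(u\hbar^{-1};q)_d}{(q;q)_d\,(uq;q)_d}.$$
At $\hbar=q$ we have $\mathsf E=1/(1-u/q)$, and therefore
$$\mathsf B^1_p=\frac1{1-u/q}-\frac z{q(1-uq)}.$$
For $\theta<0$, the corresponding point has tangent weights $\hbar u$ and $1/u$, with $T^{1/2}=\hbar+\hbar u-1$ and $\nu=1$. Formula (1) at that point gives the second term, as Theorem 1.3 predicts.

### 6.3 Wall-crossing

*Proof of Theorem 1.5.* The operator $\Psi_\infty$ is invertible, so capped and bare vertices satisfy the same relations. Clear denominators so that $c_i\in K_{\mathbb T}(pt)[z^{\pm1}]$. Suppose that $\sum_ic_iV_\theta^{\tau_i}=0$, and put $u=\sum_ic_iV_{\theta'}^{\tau_i}$.

Fix $k\ge1$. Proposition 4.3 for $\theta$ gives $\sum_ic_i\mathsf B^{\tau_i}=0$. From now on, let all operators and lattices refer to $X_{\theta'}$. Proposition 4.3 for $\theta'$ gives $\mathsf Eu\in\varpi\Lambda'((z))$. By (5),
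$$\Psi^{-1}u=P^{-1}B^{-1}\mathsf Eu\in\varpi\Lambda((z)).$$
The coefficients of $\Psi^{-1}u$ are rational functions that do not depend on $k$. They vanish along $\hbar=q^k$ for every $k\ge1$, so they are zero. Hence $u=0$. The converse follows by symmetry.

If the capped vertices are rational, they span $\mathcal K\otimes\mathbb F(z)$ on each side, because their constant terms span $\mathcal K$. Equality of the relations then gives $\Phi(z)$. ∎

### 6.4 The difference equation in $\hbar$

*Proof of Theorem 1.6.* On a $\mathbb C_q^\times$-fixed quasimap of level zero, the fiber of $\det\mathscr V_i$ at $0$ is $q^{d_i}$ times its fiber at $\infty$. Hence
$$V^{\mathcal F\otimes\chi}(z)=\mathscr L_\chi V^{\mathcal F}(zq^\chi).$$
Combining this with Proposition 4.1, we obtain
$$Z^{\mathcal F}:=(\Psi^{[k]})^{-1}V_k^{\mathcal F\otimes\chi}=\mathsf S(z)\cdot\big(\Psi^{-1}V^{\mathcal F}\big)(zq^\chi).\tag{6}$$

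Suppose that, for some constant $C_1$, the coefficient of each $z^d$ in $V_k^{\mathcal F\otimes\chi}$ satisfies
$$\deg\le C_1,\qquad\operatorname{ord}\ge\epsilon_0\,\theta\cdot d-C_1.\tag{7}$$
We claim that $Z^{\mathcal F}$ is then a Laurent polynomial in $z$.

By Proposition 5.3, the coefficients of $Z^{\mathcal F}$ also satisfy (7). Since $\Psi^{-1}=\mathsf G^{-1}\Psi_\infty$, Lemma 3.3 and (C2) show that the coefficients of $D_kZ^{\mathcal F}$ are Laurent polynomials in $q$. For large $\theta\cdot d$ their order exceeds their degree, so they vanish. The series is supported on finitely many translates of the effective cone, so only finitely many terms remain. This proves the claim.

First take $\mathcal F=\mathcal F_\alpha^+$. For each pair $(k,\chi)$ in the theorem, Lemma 5.4 gives $|(2\chi-k\kappa)\cdot d|\le k\eta$. Equivalently,
$$-k\eta_-\le\chi\cdot d\le k\eta_+ .$$
Lemma 5.1 and (4) now give (7). By (6) and Proposition 5.3, $Z^{\mathcal F}=\mathsf S\alpha$. So $\mathsf S$ is a Laurent polynomial.

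Next let $\mathcal F$ be arbitrary, with $k$ even and $\chi=k\kappa/2$. Apply Lemma 5.1 to $\mathcal F\otimes\chi$. It gives a constant $C_2$, independent of $k$, such that
$$\deg u_\lambda\le C_2\|\lambda\|_\infty-\tfrac k2\eta+C_0,$$
$$\operatorname{ord}u_\lambda\ge\epsilon_0\,\theta\cdot d-C_2\|\lambda\|_\infty+\tfrac k2\eta-C_0 .$$
By Lemma 5.4, (7) holds once $k\ge2C_2$. Since $\mathsf S$ has nonzero determinant, (6) shows that $\Psi^{-1}V^{\mathcal F}=\mathsf G^{-1}\hat V^{\mathcal F}$ is rational in $z$.

Taking $\mathcal F=\mathcal F_\alpha^-$ shows that $\mathsf G^{-1}$ is rational. Hence every $\hat V^{\mathcal F}$ is rational. ∎
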